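\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\OO{\mathcal O}
\def\GG{\mathcal G}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}

\begin{document}

\title[Systems of equations in transformation semigroups]
{Systems of equations in transformation semigroups\\[6pt]
Growth of solution numbers and asymptotics of commuting maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A16; Secondary 20M20 20M30 60C05}
\keywords{Equations in semigroups, commuting maps, monoid actions,
wreath products, iterated logarithms}

\begin{abstract}
We estimate the number of solutions, in the full transformation
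semigroup $T_n$, of finite systems of equations in several unknowns.
If all sides have length at least two and no side is a prefix of the
opposite one, an explicit rule determines this number up to a factor
$e^{\OO(n)}$. Without the prefix condition there is no computable rule.
For every finitely presented graded monoid $M$, we show that
$|\Hom(M,T_n)|^{1/n}$ is asymptotic to a constant times a power of $n$
divided by a product of iterated logarithms. Finally, we obtain
asymptotic formulae, with relative error $o(1)$, for the number of
commuting $d$-tuples in $T_n$, and in $H\wr T_n$ for a finite group $H$.
The case $d=2$ gives the probability that two random maps commute.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A solution of a system of equations in the symmetric group $S_n$ is an
action on $n$ points of the group $G$ presented by that system. For
finite $G$, an asymptotic expansion of $|\Hom(G,S_n)|$ is due to
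M\"uller \cite{M1}. Among infinite groups, the basic examples are the
free abelian ones. There are $n!\,p(n)$ commuting pairs of permutations,
where $p(n)$ is the number of partitions of $n$, and the asymptotics for
commuting $d$-tuples is worked out in \cite{BFH}.

Far less is known for the semigroup $T_n$ of all self-maps of
$[n]=\{1,\dots,n\}$. For $d\ge1$, define $\rho_d=\rho_d(n)>0$ and
$G_d=G_d(n)$ by
\begin{equation}\label{eq:rho}
\rho_d^{1/d}(1+\rho_d)\,e^{\rho_d}=n,\qquad
G_d=(1+\rho_d)\exp\Big(\frac{d\rho_d^2}{1+\rho_d}\Big).
\end{equation}
Then $\rho_d=\log n+\OO(\log\log n)$ and $G_d\sim(n/(e\log n))^d$. By a
theorem of Harris and Schoenfeld \cite{HS}, the number of idempotents in
$T_n$ is
$$I_n\sim G_1^n/\sqrt{\log n}.$$
Krattenthaler and M\"uller \cite{KM} set out to carry the theory for
$S_n$ over to equations and systems of equations in $T_n$ and in wreath
products $H\wr T_n$. They found the asymptotics for every equation in
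one unknown, and for one system in two unknowns, the one describing two
commuting idempotents. In both cases the system presents a finite
monoid, and the analysis starts from an exact formula.

For systems presenting infinite monoids, the first test case is $XY=YX$.
The probability that two random maps commute was asked for by Steinberg
\cite{St}; the solution numbers form sequence A181162 of \cite{OEIS}.
Exact enumerative results on commuting maps are in \cite{Da,HoSh}, and
Alekseyev \cite{A1,A2} has recently given exact formulae and algorithms
for this and other short equations in two unknowns. We know of no
earlier asymptotic formula for commuting maps, and of no earlier result
on the order of growth for general systems. This paper supplies both.

Let $h(n)$ be the number of solutions in $T_n$ of a finite system with
set of unknowns $A$. Suppose that all sides have length at least two,
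and that no side is a prefix of the opposite one. A simple greedy rule
then attaches a \emph{level} $k(a)\in\{1,2,\dots,\infty\}$ to each
unknown, and Theorem~\ref{thm:order} states that
\begin{equation}\label{eq:order}
h(n)=e^{\OO(n)}\prod_{a\in A}\bigg(\frac{n}{\log^{(k(a))}n}\bigg)^{n}.
\end{equation}
Here $\log^{(k)}$ is the $k$-fold iterated logarithm, with
$\log^{(0)}n=n$ and $\log^{(\infty)}n=1$. The prefix condition cannot
simply be dropped: without it, the order of growth is undecidable
(Proposition~\ref{prop:undec}). Under a mild further hypothesis,
Theorem~\ref{thm:root} sharpens \eqref{eq:order} to
\begin{equation}\label{eq:root}
h(n)^{1/n}\sim C\prod_{a\in A}\frac{n}{\log^{(k(a))}n},
\qquad 0<C<\infty.
\end{equation}
This covers every finitely presented graded monoid. The constant $C$ is
the limit of an explicit finite-dimensional variational problem; we do
not have a closed form for it in general.

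For the number $c_d(n)$ of commuting $d$-tuples in $T_n$ we go further,
and determine the asymptotics of the number itself. The result,
Theorem~\ref{thm:comm}, has three cases:
\begin{align}
\label{eq:c2}
c_2(n)&\sim e^{\rho_1^2-3\rho_1+3}\,\frac{G_1^{2n}}{\log n}
\sim e^{\rho_1^2-3\rho_1+3}\,I_n^2,\\
\label{eq:c3}
c_3(n)&\sim e^{3(\log n)^{2/3}}\,\frac{n\,G_3^n}{\sqrt3\,(\log n)^{3/2}},\\
\label{eq:cd}
c_d(n)&\sim \frac{n\,G_d^n}{\sqrt d\,(\log n)^{3/2}},\qquad d\ge4.
\end{align}
The cases reflect a change in the typical solution. For $d\ge4$, and
only then, almost every commuting $d$-tuple generates a null semigroup.
For a finite group $H$, Corollary~\ref{cor:wreath} shows that passing to
$H\wr T_n$ multiplies these formulae by $|H|^{n-1}|\Hom(\Z^d,H)|$.

None of the proofs needs an exact formula for the number of all
solutions. The basic lower bounds come from making the sides of the
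equations constant maps. No novelty is claimed for this device, which is
also the source of the abundance of nilpotent semigroups \cite{KRS}. The
work lies in the upper bounds. They rest on encoding arguments and, for
commuting maps, on counting graphs by their excess, as is customary for
sparse random graphs. The existence of $C$ in \eqref{eq:root} uses
Wilkie's o-minimality theorem \cite{Wi}.

Formula \eqref{eq:order} is proved in Section~\ref{sec:proper}, and
\eqref{eq:root} in Section~\ref{sec:balanced}. Section~\ref{sec:comm}
states the results on commuting maps, outlines the proof for $T_n$, and
deduces the formula for wreath products. The details of the proof for
$T_n$ occupy Sections~\ref{sec:aux1} and \ref{sec:aux2}.

\section{Proper systems of equations in $T_n$}\label{sec:proper}
\noindent
Throughout, $A$ is a set of $d$ unknowns, called \emph{letters}, $n$ is
large, and $L=\log n$. Implied constants depend only on the system. A
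\emph{tuple} is a family $X=(X_a)_{a\in A}$ of elements of $T_n$. Maps
act on the right, and $xw$ is the image of the point $x$ under the word
$w$. We call a pair $(x,a)$ an \emph{arrow}, with \emph{tail} $x$ and
\emph{head} $xa$. Thus a word traces a \emph{path} from every point.

A finite system $\Sigma$ of equations $u=v$ is \emph{proper} if, in each
equation, $u$ and $v$ have length at least $2$ and neither is a prefix
of the other. Let $\ell$ be the greatest length of a side.

Levels are assigned in rounds $j=1,2,\dots$. A word is \emph{covered} if
it contains a letter $b$ which already has a level and is followed by at
least $k(b)$ further letters. In round $j$, we give level $j$ to the
first letter of every side of length $j+1$ that was not covered when the
round began. Letters that never receive a level get level $\infty$. We
shall use two evident properties.
\begin{enumerate}
\item[(L1)] Every side contains a letter $b$ followed by at least $k(b)$
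letters.
\item[(L2)] If $k(a)=j<\infty$, then there is a side $a_0a_1\cdots a_j$
with $a_0=a$ and $k(a_i)>j-i$ for $1\le i\le j$.
\end{enumerate}

Let $\Delta\ge1$. An arrow $\alpha$ with head $y$ is
\emph{$\Delta$-predictable} if there are a point $x$ and words
$w_1,w_2,w_3$ of length at most $\ell$, possibly empty, such that
\begin{enumerate}
\item[(i)] $xw_1$ is the tail of $\alpha$, and $yw_3=xw_2$;
\item[(ii)] the three paths in (i) do not use $\alpha$;
\item[(iii)] at most $\Delta$ points $y'$ satisfy $y'w_3=xw_2$.
\end{enumerate}

\begin{lemma}\label{lem:cert}
To each tuple one can attach a certificate, taken from a list of
$e^{\OO(n)}$ possibilities, with the following properties. The
certificate names a set $T$ consisting of at least a proportion
$1/(6\ell+1)$ of the $\Delta$-predictable arrows. At most $\Delta^{|T|}$
tuples share both the certificate and the heads of all arrows outside
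$T$.
\end{lemma}

\begin{proof}
Fix data $(x,w_1,w_2,w_3)$ for each predictable arrow. Join two such
arrows if one of them lies on a path belonging to the other. This graph
has average degree at most $6\ell$, so it has an independent set $T$ of
the required size. The certificate consists of $T$ and the set of
quintuples $(x,w_1,w_2,w_3,a)$ for the arrows of $T$, where $a$ is the
letter of the arrow. Both are subsets of sets of size $\OO(n)$.

Suppose that the heads of the arrows outside $T$ are known. Then each
quintuple determines its arrow $(xw_1,a)$ and the point $xw_2$. The head
of the arrow is one of the at most $\Delta$ points from which $w_3$
leads to $xw_2$ along arrows outside $T$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $B$ be the set of tails of the $1$-predictable arrows of a tuple $X$.

{\em(i)} Every point on a non-empty closed path of length at most $\ell$
lies in $B$.

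{\em(ii)} If $X$ solves the proper system $\Sigma$, then every path
traced by a side of $\Sigma$ contains an arrow with tail in $B$.
\end{lemma}

\begin{proof}
(i) Take a shortest non-empty closed path from the given point. Its
first arrow is $1$-predictable: let $x$ be its head, let $w_1$ be the
rest of the path, and let $w_2,w_3$ be empty.

(ii) Let $u=v$ be an equation, and let $x_0,\dots,x_{|u|}$ be the points
on a path of $u$. By (i), we may assume that no $x_i$ with $i<|u|$ lies
on a closed path of length at most $\ell$. In particular, the $x_i$ are
distinct. Let $j<\min(|u|,|v|)$ be the length of the longest common
prefix of $u$ and $v$. Follow $v$ from $x_0$ until it first meets
$\{x_{j+1},\dots,x_{|u|}\}$, say at $x_{i+1}$. Let $\alpha$ be the arrow
from $x_i$ to $x_{i+1}$ on the path of $u$.

If this part of the path of $v$ used $\alpha$, then $i=j$, by the choice
of $x_{i+1}$. But after $j$ steps, $v$ leaves $x_j$ by a different
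letter. It would therefore visit $x_j$ twice, which was excluded. So both
ends of $\alpha$ are reached from $x_0$ without using $\alpha$, and
$\alpha$ is $1$-predictable.
\end{proof}

\begin{theorem}\label{thm:order}
For every proper system, the number $h(n)$ of solutions in $T_n$
satisfies \eqref{eq:order}. The same holds for the number of solutions
in $H\wr T_n$, for any finite monoid $H$.
\end{theorem}

\begin{proof}
Each solution in $T_n$ has between $1$ and $|H|^{dn}$ lifts to
$H\wr T_n$, so it is enough to treat $T_n$. We may assume that $\Sigma$
is non-empty. Let $r$ be the largest finite level.

For the lower bound, fix disjoint sets $R_0,\dots,R_r\subseteq[n]$ with
$|R_i|=\lceil n/\log^{(i)}n\rceil$. Let all letters fix the single point
of $R_0$. For $x\in R_i$ with $i\ge1$, choose
$xa\in R_{\min(i-1,k(a))}$. For all other $x$, choose $xa\in R_{k(a)}$
if $k(a)$ is finite, and arbitrarily otherwise. By (L1), every side maps
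$[n]$ to $R_0$, so we obtain solutions. Their number falls short of the
product in \eqref{eq:order} by a factor of at most
$\prod_{i=0}^r(\log^{(\max(i-1,0))}n)^{d|R_i|}=e^{\OO(n)}$.

For the upper bound, consider a solution, and define
$S_1\subseteq\dots\subseteq S_r$ by
$$S_1=B,\qquad
S_{i+1}=S_i\cup\{y: yb\in S_i\text{ for some $b$ with }k(b)>i\}.$$
We claim that
\begin{equation}\label{eq:steer}
xa\in S_{k(a)}\quad\text{whenever $x\notin B$ and $k(a)<\infty$.}
\end{equation}
Take the side $a_0\cdots a_j$ from (L2), and put
$x_i=xa_0\cdots a_{i-1}$. By Lemma~\ref{lem:hit}, we have
$x_i\in B\subseteq S_{j+1-i}$ for some $1\le i\le j$. If $1\le i<j$ and
$x_{i+1}\in S_{j-i}$, then $x_i\in S_{j+1-i}$, because $k(a_i)>j-i$.
Descending induction gives $x_1\in S_j$, which is \eqref{eq:steer}.

Now fix the sets $S_i$, a letter $b$ as in the definition for each
$y\in S_{i+1}\setminus S_i$, and the certificate of Lemma~\ref{lem:cert}
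for $\Delta=1$. There are $e^{\OO(n)}$ choices for these data. Put
$\sigma_i=|S_i|/n$ and $t_i=\log(1/\sigma_i)$, and also $t_0=L$,
$\sigma_\infty=1$, $t_\infty=0$, and $c=1/(6\ell+1)$.

At least $c|B|$ arrows with tails in $B$ are determined by the others.
An arrow $(x,a)$ with $x\notin B$ has at most $n\sigma_{k(a)}$ possible
heads. For the selected arrow $(y,b)$ at $y\in S_{i+1}\setminus S_i$,
this improves to $n\sigma_i\le n\sigma_{k(b)}\sigma_i/\sigma_{i+1}$.
Hence at most $n^{dn}e^{-n\Psi}$ solutions have the given data, where
$$\Psi=c\sigma_1t_0+(1-\sigma_1)\sum_a t_{k(a)}
+\sum_{i=1}^{r-1}(\sigma_{i+1}-\sigma_i)(t_i-t_{i+1}).$$
Put $y_i=\sigma_it_{i-1}$. Since $\sigma_it_j\le1$ for $1\le i\le j$, we
have
$$\Psi\ge\sum_a t_{k(a)}+c\sum_{i=1}^r y_i-\OO(1).$$
The function $\Lambda(t)=\log(1+t)$ is increasing and $1$-Lipschitz on
$[0,\infty)$. From $\sigma_i(1+t_{i-1})\le1+y_i$ we get
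$t_i\ge\Lambda(t_{i-1})-\Lambda(y_i)$, and then, by induction,
$$t_i\ge\log^{(i+1)}n-\sum_{j=1}^i\Lambda(y_j).$$
As $cy-d\Lambda(y)$ is bounded below for $y\ge0$, it follows that
$\Psi\ge\sum_a\log(\log^{(k(a))}n)-\OO(1)$. This is the required bound.
\end{proof}

\begin{remark}
The proof also handles a single equation $u=uw$ with $u,w$ non-empty,
and gives $h(n)=e^{\OO(n)}(n^d/\log^{(|u|)}n)^n$. Give the first letter
of $u$ level $|u|$, and all other letters level $\infty$. For the upper
bound, use that $xu\in B$ for all $x$, by Lemma~\ref{lem:hit}(i). For
the lower bound, let all letters fix each point of $R_1$. Thus every
single equation with sides of length at least two is covered, in any
number of unknowns. For one unknown, \cite{KM} has a sharper result.
\end{remark}

For systems, prefix equations are a real obstruction.

\begin{proposition}\label{prop:undec}
No algorithm decides, given a finite system all of whose sides have
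length at least $2$, whether $\log h(n)=dn\log n+o(n\log\log n)$.
\end{proposition}

\begin{proof}
Gurevich \cite{Gu} proved the following problem undecidable: given
finitely many semigroup relations $u_i=v_i$ and a further relation $u=v$
over an alphabet $E$, do the former imply the latter in all finite
semigroups? Add letters $a,b,c,f,t$, and let $\bar w$ arise from $w$ by
replacing each $s\in E$ with $stt$. Consider the system
$$\bar u_i=\bar v_i,\qquad ab=ab\,\bar u f,\qquad ab\,\bar v f=ccc.$$
If the implication holds, then every solution satisfies $ab=ccc$.
Theorem~\ref{thm:order} then gives $h(n)\le e^{\OO(n)}n^{dn}L^{-n}$.

Otherwise, take a finite semigroup in which the implication fails, and
adjoin an identity $1$. Place in $[n]$, disjointly, a point $0$,
$\lceil n/L\rceil$ copies of this monoid, a set $R_1$ of size
$\lceil n/L\rceil$, and a set $R_2$ of size $\lceil n/\log L\rceil$. On
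each copy, let $E$ act by right multiplication, let $t$ act trivially,
and let $f$ send the value of $u$ to $1$. All other arrows from the
copies, and all arrows from $R_1\cup\{0\}$, end at $0$. From $R_2$, the
letter $b$ leads to the identity of any copy, and the other letters lead
anywhere in $R_1$. All arrows from the remaining points lead anywhere in
$R_2$. Every such tuple is a solution, so
$h(n)\ge e^{-\OO(n)}(n/\log L)^{dn}$.
\end{proof}

\section{Asymptotics of the solution numbers for balanced systems}
\label{sec:balanced}
\noindent
We call a proper system \emph{balanced} if the letters can be given
positive weights such that every equation of the special form
$u_0b=u_0w$, with $b$ a letter, has sides of equal weight. Nothing is
required of the other equations.

In a \emph{partial tuple}, some arrows may be missing. It is a
\emph{formal solution} if, for each equation and each starting point,
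either both paths are undefined, or both are defined and visit the same
sequence of points. Let $h^*(n)$ be the number of formal solutions on
$[n]$. We first compute $h^*(n)$, and then compare it with $h(n)$.

There is just one \emph{$0$-type}. A \emph{$j$-type} is a family of
disjoint non-empty subsets of $A$, called blocks, each labelled by a
$(j-1)$-type. Forgetting the deepest layer truncates a $j$-type to a
$(j-1)$-type. To obtain the $j$-type of a point $x$ in a partial tuple,
group the letters defined at $x$ according to the head $xa$, and label
each group by the $(j-1)$-type of its head. Whether the condition on a
formal solution holds at $x$ can be read off from the $\ell$-type of
$x$. Let $\GG$ be the set of $\ell$-types for which it holds. It contains
the type without blocks.

Let $e_{\tau\sigma}$ be the number of blocks of $\tau\in\GG$ with label
$\sigma$, and put $e_\tau=\sum_\sigma e_{\tau\sigma}\le d$. For a vector
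$\mu$ indexed by $\GG$, write $\mu_\sigma$ for the sum of the $\mu_\tau$
over all $\tau$ that truncate to $\sigma$. Define
$$\Phi(\lambda)=\sup_\mu\bigg(-\sum_\tau\mu_\tau\log\mu_\tau
+\sum_{\tau,\sigma}\mu_\tau e_{\tau\sigma}\log\mu_\sigma
-\lambda\sum_\tau\mu_\tau(d-e_\tau)\bigg).$$
Here $\mu$ runs through the probability vectors for which
$\mu_\tau e_{\tau\sigma}>0$ implies $\mu_\sigma>0$, and $0\log0=0$. The
function $\Phi$ is $d$-Lipschitz, and
$-d\lambda\le\Phi(\lambda)\le\log|\GG|$ for $\lambda\ge0$.

\begin{lemma}\label{lem:formal}
We have $\log h^*(n)=dnL+n\Phi(L)+\OO(L)$.
\end{lemma}

\begin{proof}
Prescribe a type in $\GG$ for every point, giving type $\tau$ to
$n_\tau$ points. To realise these types, one must choose distinct heads
for the blocks at each point, where a block labelled $\sigma$ gets a
head whose prescribed type truncates to $\sigma$. By induction on the
depth, every such choice does realise them. Therefore
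$$h^*(n)=\sum_{(n_\tau)}\frac{n!}{\prod_\tau n_\tau!}
\prod_{\tau,\sigma}
\big(n_\sigma(n_\sigma-1)\cdots(n_\sigma-e_{\tau\sigma}+1)\big)^{n_\tau}.$$
There are $n^{\OO(1)}$ terms, so Stirling's formula gives the upper
bound.

For the lower bound, let $\mu$ be as in the definition of $\Phi$. Put
$n_\tau=\lceil n\mu_\tau\rceil+d$ on its support and $n_\tau=0$
elsewhere. Then reduce a largest $n_\tau$ by $\OO(1)$ so that the sum
becomes $n$. If $\mu_\sigma>0$, we have
$n_\sigma-d+1\ge(1-\OO(1/n))\max(1,n\mu_\sigma)$. Since
$n_\tau=n\mu_\tau+\OO(1)$, this one term gives the lower bound, with an
error uniform in $\mu$.
\end{proof}

\begin{proposition}\label{prop:compare}
For a balanced system, $h(n)=h^*(n)\,e^{o(n)}$.
\end{proposition}

\begin{proof}
A formal solution becomes a solution if we add a point fixed by all
letters and send the missing arrows there. So $h(n)\ge h^*(n-1)$, and
Lemma~\ref{lem:formal} gives one inequality.

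For the other, put $\Delta=ne^{-\sqrt L}$. Given a solution $X$, call
the tails of its $\Delta$-predictable arrows \emph{special}. Let $P$ be
the set of points having more than $\Delta$ preimages under some word of
length at most $\ell$. Then $|P|=\OO(e^{\sqrt L})$. By
Lemma~\ref{lem:cert}, at most $n^{dn}e^{\OO(n)-j\sqrt L/(6\ell+1)}$
tuples have $j$ predictable arrows. At most $n^{dn-t/2}e^{\OO(n)}$ tuples
have $t$ arrows ending in $P$. Since $h(n)\ge n^{dn}e^{-\OO(n\log L)}$,
it suffices to count the solutions with
\begin{equation}\label{eq:few}
j=\OO\big(n\log L/\sqrt L\big),\qquad t=\OO(n\log L/L).
\end{equation}

Fix a set $Q$ of $\lceil n/L^2\rceil$ points. We modify $X$ in four
steps.
\begin{enumerate}
\item Delete all arrows with tail in $Q$.
\item Delete all arrows with head in $P$.
\item For every equation $u_0b=u_0w$ with $|w|\ge2$, and every point
$y=xu_0$, delete those arrows $(y,b')$ for which $yb'=yb$ and $b'$ has
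the same weight as $b$. All images here refer to $X$.
\item At each special point, group the remaining arrows by their heads,
and redirect each group to an arbitrary point of $Q$.
\end{enumerate}

The result $X'$ is a formal solution. To see this, note that a path of
$X$ becomes undefined if its last arrow is deleted, or if any earlier
arrow is modified. Write an equation as $u_0u'=u_0v'$, with $u_0$ the
longest common prefix and $1\le|u'|\le|v'|$. Fix $x$. We may assume that
the path from $x$ to $y=xu_0$ is unmodified. There are three cases.

If $|u'|=|v'|=1$, the two last arrows have the same tail, head and
weight. They are therefore treated alike.

If $u'=b$ and $|v'|\ge2$, then $(y,b)$ is deleted. The letter $b$ does
not occur in $v'$, since $b$ and $v'$ have the same weight. So $(y,b)$ is
predictable and $y$ is special. Hence the other path becomes undefined
as well.

Finally, let $|u'|\ge2$. If $yu'\in P$, both last arrows are deleted. If
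not, then $y$ is special. Indeed, either one of the two paths returns to
$y$, and Lemma~\ref{lem:hit}(i) applies, or the first arrow of the path
of $u'$ is $\Delta$-predictable, with $w_1$ empty, $w_2=v'$, and $w_3$
the rest of $u'$. Again both paths become undefined.

It remains to bound the loss of information. We record $P$ and, for each
modified arrow, the step that modified it, together with the word $w$ in
step~(3) or the group in step~(4). By \eqref{eq:few}, only $o(n)$ arrows
are modified, so there are $e^{o(n)}$ possible records. Fix one, and let
$g\le dj$ be its number of groups.

Each $X$ with this record produces $|Q|^g$ different $X'$. Conversely,
each $X'$ comes from at most $n^{d|Q|}|P|^t n^g$ such $X$. For this
counts the old heads in steps (1), (2) and (4), and those in step~(3)
then follow from $yb'=yw$, by induction on the weight of $b'$. Thus the
number of solutions with the given record is at most
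$$h^*(n)\,n^{d|Q|}\,|P|^t\,(n/|Q|)^g=h^*(n)\,e^{o(n)},$$
by \eqref{eq:few}.
\end{proof}

\begin{theorem}\label{thm:root}
For every balanced system, \eqref{eq:root} holds with
$$\log C=\lim_{\lambda\to\infty}
\bigg(\Phi(\lambda)+\sum_{a:\,k(a)<\infty}\log^{(k(a))}\lambda\bigg).$$
In particular, this limit exists and is finite.
\end{theorem}

\begin{proof}
Let $\psi(\lambda)$ be the expression in brackets. By
Lemma~\ref{lem:formal} and Proposition~\ref{prop:compare},
$$\tfrac1n\log h(n)=dL+\Phi(L)+o(1).$$
So $\psi(\log n)$ is bounded, by Theorem~\ref{thm:order}. The function
$\psi$ is first-order definable in $(\R,+,\cdot,<,\exp)$. This structure
is o-minimal \cite{Wi}, so every definable function of one variable is
eventually monotone \cite[Ch.~3]{vdD}. Hence $\psi$ converges.
\end{proof}

A finitely presented monoid is \emph{graded} if its generators have
positive weights for which the two sides of every defining relation
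have equal weight.

\begin{corollary}
For every finitely presented graded monoid $M$, the numbers
$h(n)=|\Hom(M,T_n)|$ satisfy a formula of the form \eqref{eq:root}, with
levels computable from the presentation.
\end{corollary}

\begin{proof}
Discard relations with identical sides. If a relation reads $a=w$ for a
generator $a$, then $a$ does not occur in $w$ and can be eliminated.
Repeating these steps leads to a presentation that is proper and
balanced.
\end{proof}

\begin{examples}
For $X^2=Y^3$ the levels are $1$ and $2$, so
$h(n)^{1/n}\sim Cn^2/(\log n\,\log\log n)$. The braid relation $XYX=YXY$
gives $h(n)^{1/n}\sim C(n/\log\log n)^2$. For the braid monoid on four
strands,
$$XYX=YXY,\qquad YZY=ZYZ,\qquad XZ=ZX,$$
the letters $X$ and $Z$ have level $1$. This already covers all sides,
so $Y$ has level $\infty$, and $h(n)^{1/n}\sim Cn^3/(\log n)^2$.
\end{examples}

\section{Asymptotics of the solution numbers for the system
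$X_aX_b=X_bX_a$ in $H\wr T_n$}\label{sec:comm}
\noindent
From now on $d\ge2$, and $c_d(n)$ is the number of tuples of pairwise
commuting maps. ``Almost all'' means all but $o(c_d(n))$ of them.

\begin{theorem}\label{thm:comm}
Formulae \eqref{eq:c2}--\eqref{eq:cd} hold as $n\to\infty$. Moreover:

{\em(i)} For a uniformly random commuting pair, the number of points at
which the product differs from its most frequent value is within total
variation distance $o(1)$ of a Poisson variable with mean
$\rho_1^2-2\rho_1+3$.

{\em(ii)} For $d\ge3$, in almost all commuting tuples the products
$X_aX_b$ with $a\ne b$ are one and the same constant map. All the squares
$X_a^2$ equal this map as well in almost all tuples if $d\ge4$, and in
almost none if $d=3$.
\end{theorem}

\begin{proof}[Outline of proof]
Almost every commuting tuple has a dominant point $p$, with about $n/L$
preimages under each letter (Lemma~\ref{lem:typical}). An arrow $(x,a)$
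is called regular if it ends at $p$, or at a point which all other
letters send to $p$. Lemma~\ref{lem:moment} shows that there are at most
$n/L^{13}$ irregular arrows. These lie in small subgraphs forced by the
commutation relations. They are few enough for the resulting clusters to
be counted by their excess (Lemma~\ref{lem:cluster}). For $d=2$ only
isolated squares contribute, and for $d\ge3$ no clusters do. The
theorem is the combination of the two resulting statements,
Propositions~\ref{prop:two} and \ref{prop:three}.
\end{proof}

Recall that $H\wr T_n$ consists of the pairs $(f,\tau)$ with
$f\colon[n]\to H$ and $\tau\in T_n$, and that
$(f_1,\tau_1)(f_2,\tau_2)=(x\mapsto f_1(x)f_2(x\tau_1),\,\tau_1\tau_2)$.

\begin{corollary}\label{cor:wreath}
For a finite group $H$, the number of commuting $d$-tuples in
$H\wr T_n$ is asymptotic to $|H|^{n-1}\,|\Hom(\Z^d,H)|\,c_d(n)$.
\end{corollary}

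\begin{proof}
A commuting tuple is an action of the free commutative monoid $\N^d$.
Its lifts to $H\wr T_n$ are the maps $f\colon[n]\times\N^d\to H$ with
$f(x,uv)=f(x,u)f(xu,v)$. Suppose that the action is connected. Let
$\varepsilon$ be a power of the product of all letters which acts as an
idempotent, and let $Y$ be its image. The letters permute $Y$ and define
a transitive action of $\Z^d$ on it, with stabiliser isomorphic to
$\Z^d$. By the usual count for transitive group actions (cf.\
\cite{M2}), this action has $|H|^{|Y|-1}|\Hom(\Z^d,H)|$ lifts. The
formula
$$f(x,u)=f(x,\varepsilon)\,f(x\varepsilon,u)\,f(xu,\varepsilon)^{-1}$$
extends each of them uniquely to $[n]$, for any choice of the values
$f(x,\varepsilon)$ with $x\notin Y$. So there are $\kappa|H|^n$ lifts,
where $\kappa=|\Hom(\Z^d,H)|/|H|$. By Burnside's lemma, $\kappa$ is a
positive integer.

Put $a_n=c_d(n)/n!$. By the exponential formula, the number we want is
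$n!\,|H|^n$ times the coefficient of $z^n$ in $(\sum_j a_jz^j)^\kappa$.
It suffices to prove that $\sum_{j=1}^{n-1}a_ja_{n-j}=o(a_n)$. Induction
on $\kappa$ then shows that this coefficient is asymptotic to
$\kappa a_n$.

Differentiating \eqref{eq:rho} shows that $n\log G_d(n)$ has derivative
$d\log(n/L)+o(1)$, for each $d\ge1$. Hence Theorem~\ref{thm:comm} gives
$b_n:=a_n/a_{n-1}\sim n^{d-1}/L^d$. For $1\le j\le n/2$ we have
$$\frac{a_ja_{n-j}}{a_n}=\prod_{i=1}^j\frac{b_i}{b_{n-j+i}}.$$
Since $n-j+i\ge\max(2i,n/2)$, each factor is at most $2/3$ for large
$n$, and the first one is $o(1)$ uniformly in $j$. The claim follows.
\end{proof}

\section{Auxiliary lemmas I: the dominant point of a commuting tuple}
\label{sec:aux1}
\noindent
When a statement about almost all tuples involves $\sim$ or $o(\cdot)$,
it is meant with a single error function tending to $0$. All later
estimates are uniform in this sense. We put $m_d=n/(1+\rho_d)\sim n/L$.

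\begin{lemma}\label{lem:gauss}
Let $d\ge1$. For integers $m\sim n/L$ we have
$$\binom nm m^{d(n-m)}\sim\frac{G_d^n}{\sqrt{2\pi m_d}}
\exp\Big(-(1+o(1))\frac{dL^2}{2n}(m-m_d)^2\Big).$$
The sum of these terms over $|m-m_d|\le n/L^4$ is asymptotic to
$G_d^n/\sqrt{dL}$. The other $m\sim n/L$ contribute at most
$G_d^ne^{-n/(3L^6)}$.
\end{lemma}

\begin{proof}
By Stirling's formula, the left-hand side is asymptotic to
$e^{\phi(m)}/\sqrt{2\pi m}$, where
$$\phi(m)=n\log n-m\log m-(n-m)\log(n-m)+d(n-m)\log m.$$
We have $\phi'(m)=\log\frac{n-m}{m}+d\,\frac{n-m}{m}-d\log m$. By
\eqref{eq:rho}, this vanishes at $m_d$, and $\phi(m_d)=n\log G_d$. In the
given range, $\phi''(m)\sim-dL^2/n$. The assertions now follow from
Taylor's formula and comparison with a Gaussian integral.
\end{proof}

A \emph{pattern} $D$ consists of a point $p$ and sets $D_a\subseteq[n]$
for $a\in A$. A tuple has this pattern if $D_a=\{x:xa=p\}$ for all $a$.
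We set
$$U_a=\bigcap_{b\ne a}D_b\setminus\{p\},\qquad u_a=|U_a|,\qquad
W(D)=\prod_a u_a^{\,n-|D_a|},$$
and call $W(D)$ the \emph{weight} of $D$. An arrow $(x,a)$ is
\emph{regular} if $xa\in U_a\cup\{p\}$.

The pattern is \emph{rooted} if $p\in D_a$ for all $a$. In that case,
exactly $W(D)$ tuples have pattern $D$ and only regular arrows. They
satisfy $xab=p$ for all $x$ and all $a\ne b$, so they commute, and they
determine $D$. Making a pattern rooted by adding $p$ to each $D_a$
lowers its weight by a factor of at most $n^d$. Hence
\begin{equation}\label{eq:W}
\sum_{D\text{ rooted}}W(D)\le c_d(n),\qquad
\sum_{D}W(D)\le(2n)^dc_d(n).
\end{equation}
Taking all $D_a$ equal, with $u_a=\lfloor m_d\rfloor$, we obtain
\begin{equation}\label{eq:lower}
c_d(n)\ge n^{-\OO(1)}G_d^n=\Big(\frac{n}{eL}\Big)^{dn}e^{o(n)}.
\end{equation}

Let $K=64d^2$. For a commuting tuple, let $P$ now denote the set of
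points that are heads of more than $n/L^K$ arrows, so that
$|P|\le dL^K$. Arrows ending in $P$ are \emph{heavy}. Let $\pi$ be the
list of heavy arrows with their heads. It determines $P$ and the sets
$$V_a=\{y: yb\in P\text{ for all }b\ne a\}.$$
An arrow $(x,a)$ is \emph{stray} if $xa\notin P\cup V_a$. If $x$ is not
the tail of a heavy or stray arrow, then $(xa)_{a\in A}$ lies in
$$\Omega=\Big\{(y_a)\in\prod_aV_a:\ y_ab=y_ba\text{ for all }a\ne b\Big\}.$$
This set is also determined by $\pi$.

\begin{lemma}\label{lem:stray}
Prescribe $\pi$, the set of stray arrows, and the heads of all arrows
that are not stray. If there are $j$ stray arrows, then at most
$e^{\OO(L^{K+1})}(n/L^{15})^j$ commuting tuples have these data.
\end{lemma}

\begin{proof}
For each stray arrow $(x,a)$ with $x\notin P$, choose $b\ne a$ with
$xab\notin P$. Some pair $(a,b)$ occurs for a set $Y$ of at least
$(j-d|P|)/d^2$ points $x$. The graph of a map, with loops removed, is
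$3$-colourable. So $Y$ splits into four classes: its fixed points under
$b$, and three classes disjoint from their own images under $b$. Let
$Y'$ be a largest class. There are $\OO(2^j)$ possibilities for $a$,
$b$, $Y'$ and the kind of class.

Suppose that $b$ fixes $Y'$ pointwise. For $x\in Y'$ we have $x\notin P$
and $xa\notin P$, so the loop $(x,b)$ is stray. Thus the heads of $|Y'|$
stray arrows are known.

In the other case, choose the heads of the arrows $(x,a)$ with $x\in Y'$
last. Then $xba\notin P$ is already known, and $xa$ is one of its at
most $n/L^K$ preimages under $b$.

Either way there are at most
$n^jL^{-K|Y'|}\le n^jL^{-16(j-d|P|)}$ completions.
\end{proof}

\begin{lemma}\label{lem:typical}
Almost all commuting tuples have the following properties. For every
letter $a$, both $|V_a|$ and the number of heavy arrows with letter $a$
are asymptotic to $n/L$. All but $o(n/L)$ heavy arrows end at one point
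$p$.
\end{lemma}

\begin{proof}
Let $t_a$ be the number of heavy arrows with letter $a$, and put
$t=\sum_at_a$. At most $n^{dn-t/2}e^{\OO(n)}$ tuples have a given value
of $t$. By \eqref{eq:lower}, we may therefore assume that
$t=\OO(n\log L/L)$. This leaves $e^{o(n)}$ possibilities for $\pi$.

Put $v_a=\max(|V_a|,n/L^2)=\xi_an/L$ and
$\omega=|\Omega|/\prod_av_a\le1$. By Lemma~\ref{lem:stray}, the number
of commuting tuples with given $\pi$ and with $j$ stray arrows is at most
$$e^{o(n)}\binom{dn}{j}L^{-13j}\;\omega^{\max(0,n-t-j)}
\prod_av_a^{\,n-t_a}.$$
The factor $\binom{dn}{j}L^{-13j}$ is at most $e^{o(n)}$, and it is at
most $e^{-n}$ if $j\ge n/4$. Since $t\log L=o(n)$, we also have
$$\prod_av_a^{\,n-t_a}=\Big(\frac n{eL}\Big)^{dn}
\exp\Big(-n\sum_a(\xi_a-1-\log\xi_a)-L\Big(t-\sum_av_a\Big)+o(n)\Big).$$
Here $\xi-1-\log\xi\ge0$, with equality only at $\xi=1$. Moreover
$L(t-\sum_av_a)\ge-o(n)$, because $t_b\ge|V_a|$ for $b\ne a$.

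Now compare with \eqref{eq:lower}. For each fixed $\eta>0$, only an
exponentially small proportion of the remaining tuples can have
$|\xi_a-1|>\eta$ for some $a$, or $t-\sum_av_a>\eta n/L$, or
$\omega<1-\eta$. Letting $\eta\to0$ slowly, we find that almost all
tuples have $|V_a|\sim t_a\sim n/L$ and $\omega\to1$.

Let $a\ne b$, and choose $y_a\in V_a$ and $y_b\in V_b$ uniformly and
independently. Then $y_ab=y_ba$ with probability at least $\omega$. Two
independent variables that agree with probability $1-o(1)$ both take a
common value, say $p_{ab}=p_{ba}$, with probability $1-o(1)$. As
$t_b\sim|V_a|$, all but $o(n/L)$ heavy arrows with letter $b$ end at
$p_{ab}$. So $p_{ab}$ does not depend on $a$. By symmetry, it does not
depend on $b$ either.
\end{proof}

We call these tuples \emph{typical}, and always take their patterns with
respect to the point $p$ of the lemma. These patterns satisfy
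\begin{equation}\label{eq:good}
|D_a|\sim u_a\sim n/L\qquad(a\in A).
\end{equation}
Let $i(X)$ be the number of irregular arrows of $X$.

\begin{lemma}\label{lem:moment}
If $X$ runs through the typical tuples with a given pattern $D$, then
$$\sum_X2^{i(X)}\le W(D)\,e^{\OO(n/L^{14})}.$$
Consequently, almost all commuting tuples have $i(X)\le n/L^{13}$.
Furthermore, any family of patterns of total weight at most
$e^{-n/L^{13}}c_d(n)$ accounts for only $o(c_d(n))$ typical tuples.
\end{lemma}

\begin{proof}
Suppose that there are $j$ stray arrows, and $s=o(n/L)$ heavy arrows not
ending at $p$. We count each irregular arrow with a factor $2$, and
measure the choices for each arrow against the factor $u_a$ that it
contributes to $W(D)$.

The choice of $P$ and of the $s$ heavy arrows contributes at most
$$e^{\OO(L^{K+1})}\binom{dn}{s}\,\OO\big(L^{K+1}/n\big)^s
\le e^{\OO(L^{K+1})}\,\OO(L^{K+1})^s/s!.$$
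By Lemma~\ref{lem:stray}, the stray arrows contribute at most
$e^{\OO(L^{K+1})}\binom{dn}{j}\OO(L^{-14})^j$.

Every other arrow $(x,a)$ with $x\notin D_a$ ends in $V_a\setminus P$,
and at most $s$ points of this set lie outside $U_a$. There are
$\OO(n/L+j)$ such arrows sharing their tail with a heavy or stray arrow.
Each contributes at most $1+2s/u_a$, so together they contribute
$e^{\OO(s+j)}$.

At any remaining point, the heads form an element $(y_a)$ of $\Omega$
with all $y_a\ne p$. If $y_a\notin U_a$, then $y_ba=y_ab\ne p$ for some
$b\ne a$, so $y_b\notin U_b$ as well. Such a point therefore contributes
at most $1+\OO(s^2L^2/n^2)$. Together these points contribute at most
$e^{\OO(s^2L^2/n)}=n^{o(s)}$.

Summing over $s$ gives at most $\exp(n^{o(1)})$, and summing over $j$
gives $e^{\OO(n/L^{14})}$. This proves the inequality. The first
consequence follows from it and \eqref{eq:W}, and the second is
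immediate.
\end{proof}

\section{Auxiliary lemmas II: the contribution of the irregular arrows}
\label{sec:aux2}
\noindent
We consider graphs whose vertices are points of $[n]$. Their edges are
distinct arrows with prescribed heads, and auxiliary loops of two kinds,
with at most one loop of each kind at a vertex. Directions are ignored
when we speak of degrees, cycles and connectedness, and a loop adds $2$
to the degree. The \emph{excess} of a graph is the number of edges minus
the number of vertices.

A \emph{piece} is a connected graph with at most four vertices, all of
degree at least $2$. A \emph{cluster} is a connected union of pieces. If
the edges carry weights, the weight of a graph is their product.

In a commuting tuple, the \emph{square} $(x;a,b)$, for $a\ne b$, consists
of the arrows $(x,a)$, $(xa,b)$, $(x,b)$, $(xb,a)$. If neither letter
fixes $x$, these are four different edges forming a closed walk. If
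exactly one does, they form two loops joined by an edge. If both do, they
form two loops at $x$. Thus every square is a piece, and it has excess
$0$ only if it has four distinct vertices.

\begin{lemma}\label{lem:cluster}
Every cluster either has positive excess or is a single piece forming a
cycle. If each edge has weight $\OO(L/n)$, then the clusters of positive
excess with $\OO(n/L^{13})$ vertices have total weight $o(1)$.
\end{lemma}

\begin{proof}
A piece has non-negative excess, with equality only for a cycle. Build a
cluster piece by piece, each new piece meeting the earlier ones and
containing a new edge. Suppose that a step adds $k$ vertices, so that
$k\le3$. If $k\ge1$, their degrees sum to at least $2k$, and one of them
is joined to an old vertex. So the step adds at least $k+1$ edges, and
this is also true for $k=0$. This proves the first assertion. It also
shows that a cluster with $v$ vertices and excess $g\ge1$ has
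$v\le4+3g\le7g$.

There are at most $\binom nv2^{(d+2)v}v^{v+g}$ such clusters. Their
total weight is at most $\OO(L)^{v+g}(v/n)^g\le(C_0L^8v/n)^g$, for some
constant $C_0$. Summing over $g\ge v/7$ gives at most
$2(C_0L^8v/n)^{\lceil v/7\rceil}$. Since $C_0L^8v/n=\OO(L^{-5})$, the sum
over $v$ is $o(1)$.
\end{proof}

\begin{proposition}\label{prop:two}
Theorem~{\em\ref{thm:comm}} holds for $d=2$.
\end{proposition}

\begin{proof}
Let $A=\{a,b\}$, so that $U_a=D_b\setminus\{p\}$ and
$U_b=D_a\setminus\{p\}$. For $r,s\sim n/L$, the rooted patterns with
$u_a=r$ and $u_b=s$ have total weight
$$n\binom{n-1}r\binom{n-1}s r^{n-1-s}s^{n-1-r}
\sim\frac{L^2}{n}\binom nr r^{n-r}\binom ns s^{n-s}\Big(\frac rs\Big)^{r-s}.$$
The last factor is $\exp(\OO((r-s)^2L/n))$. It is absorbed by the terms
$o(1)$ in the exponents that Lemma~\ref{lem:gauss}, with $d=1$, gives
for $r$ and $s$. Hence the rooted patterns with
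\begin{equation}\label{eq:win1}
|r-m_1|\le n/L^4,\qquad|s-m_1|\le n/L^4
\end{equation}
have total weight asymptotic to $LG_1^{2n}/n$. The other $r,s\sim n/L$
contribute at most $e^{-n/L^7}$ times as much.

The weight of a pattern does not depend on the relative position of
$U_a$ and $U_b$. By Hoeffding's inequality for sampling without
replacement \cite{Ho}, the condition
\begin{equation}\label{eq:win2}
\Big|\,|U_a\cap U_b|-\frac{rs}{n-1}\Big|\le\frac n{L^5}
\end{equation}
fails for a proportion of at most $2e^{-2n/L^{10}}$ of the pairs of sets
of sizes $r$ and $s$. Admitting patterns that are not rooted multiplies
these bounds by $n^{\OO(1)}$. By \eqref{eq:W} and
Lemma~\ref{lem:moment}, we may therefore assume \eqref{eq:win1},
\eqref{eq:win2}, and $i(X)\le n/L^{13}$.

Then the pattern is rooted. Indeed, if $pa\ne p$, each
$x\in U_a\setminus U_b$ has $xa\ne p$ and $xab=xba=pa\ne p$. This would
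give $(1+o(1))n/L$ irregular arrows. The same applies to $b$.

For a rooted pattern, the two arrows at $x$ are both regular if $xab=p$,
and both irregular otherwise. Let $F$ be the union of the squares
$(x;a,b)$ with $xab\ne p$. It avoids $p$, has $\OO(n/L^{13})$ vertices,
and contains all irregular arrows. Give arrows with letter $a$ the weight
$1/r$, and those with letter $b$ the weight $1/s$. Then the number of
tuples with given $D$ and $F$ is at most $W(D)$ times the weight of $F$.

A component of $F$ of excess $0$ is a square with distinct vertices $x$,
$y=xa$, $y'=xb$, $z=xab$. Only one arrow of $F$ leaves $y$, so this
arrow is regular, and likewise for $y'$. Consequently
\begin{equation}\label{eq:quad}
x\notin D_a\cup D_b,\qquad y\notin D_b,\qquad y'\notin D_a,\qquad
z\in U_a\cap U_b.
\end{equation}
Let $\lambda$ be the number of quadruples satisfying \eqref{eq:quad},
divided by $r^2s^2$. By \eqref{eq:win1} and \eqref{eq:win2},
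$$\lambda=\big(1+\OO(L^{-3})\big)\frac{(n-m_1)^4}{n^2m_1^2}
=\frac{\rho_1^4}{(1+\rho_1)^2}+o(1)=\rho_1^2-2\rho_1+3+o(1).$$
At most $W(D)\lambda^k/k!$ tuples have a graph $F$ made up of $k$ such
components. By Lemma~\ref{lem:cluster}, only $o(W(D)e^\lambda)$ tuples
have a component of positive excess.

Conversely, let $k\le L^3$. Choose $k$ quadruples as in \eqref{eq:quad},
with $4k$ distinct points, and make them into squares. Let all other
arrows be regular and consistent with $D$. The resulting pair commutes,
and it determines $D$ and the squares. Each of the four sets in
\eqref{eq:quad} has at least $n/(2L^2)$ elements, so this yields
$(1+o(1))W(D)\lambda^k/k!$ pairs.

Since $\lambda\sim L^2$, the terms with $k>L^3$ are negligible. This
proves (i), and it shows that $c_2(n)\sim e^{\lambda}LG_1^{2n}/n$.
Finally, $L^2/n\sim e^{-\rho_1}$ by \eqref{eq:rho}, which gives
\eqref{eq:c2}.
\end{proof}

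\begin{proposition}\label{prop:three}
Theorem~{\em\ref{thm:comm}} holds for $d\ge3$.
\end{proposition}

\begin{proof}
For a pattern satisfying \eqref{eq:good}, put
$Z=\bigcap_aD_a\setminus\{p\}$ and $m=|Z|$. If $a,b,c$ are distinct, then
$U_a,U_b\subseteq D_c$ and $Z=U_a\cap U_b$. Hence $m\sim n/L$. Let $R$ be
the set of the $N=n-1-m$ points outside $Z\cup\{p\}$, and put
$\rho=N/m$. For $x\in R$, let $S_x=\{a:x\in D_a\}\subsetneq A$, and call
$x$ \emph{marked} if $S_x\ne\emptyset$. Then $u_a=m+r_a$, where $r_a$ is
the number of $x$ with $S_x=A\setminus\{a\}$. Define
$$\gamma(S)=\begin{cases}m^{-|S|},&|S|\le d-2,\\
e^\rho m^{-|S|},&|S|=d-1,\end{cases}
\qquad\Gamma=\sum_{S\subsetneq A}\gamma(S).$$
Since $(1+r_a/m)^N\le e^{\rho r_a}$, a rooted pattern satisfies
\begin{equation}\label{eq:gamma}
W(D)\le m^{dN}\prod_{x\in R}\gamma(S_x).
\end{equation}
If at most $L^2$ points are marked, the two sides are asymptotically
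equal.

We have $e^\rho=n^{1+o(1)}$ and $d\ge3$, so $\Gamma=1+n^{-1+o(1)}$.
Hence all patterns with a given $m$ have total weight at most
$\binom nm m^{d(n-m)}\exp(n^{o(1)})$. By Lemmas~\ref{lem:gauss} and
\ref{lem:moment} and by \eqref{eq:lower}, we may assume that
$|m-m_d|\le n/L^4$ and $i(X)\le n/L^{13}$. In this range,
$\rho=\rho_d+\OO(L^{-2})$ and $e^\rho=m\rho_d^{-1/d}(1+\OO(L^{-2}))$.
Therefore $\Gamma-1=\OO(L/n)$, and
\begin{equation}\label{eq:Gamma}
\Gamma^N=\exp\big(d\rho+d\rho\,e^\rho m^{2-d}+o(1)\big)\sim E_d\,m^d/L,
\end{equation}
where $E_3=\exp(3L^{2/3})$, and $E_d=1$ for $d\ge4$.

Fix $p$ and $Z$. We first count the tuples with a rooted pattern and no
irregular arrows. If the $S_x$ are drawn independently with
probabilities $\gamma(S)/\Gamma$, the expected number of marked points
is $\OO(L)$. By Markov's inequality and \eqref{eq:gamma}, there are
\begin{equation}\label{eq:main}
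(1+o(1))\,m^{dN}\Gamma^N
\end{equation}
such tuples.

We show that the others are negligible. For $z\in Z$ we have
$pa=zba=zab=pb$, so all letters send $p$ to one point $q$. We construct a
graph $F$ from the triples $(x,a,b)$ with $x\in R$, $a\ne b$, $xa\ne p$
and $xab\ne p$.
\begin{itemize}
\item If $xb\ne p$, we include the square $(x;a,b)$.
\item If $xb=p$, then $x$ is marked and $xab=q\ne p$. We include the
arrows $(x,a)$ and $(xa,b)$, a loop of the first kind at $x$, and a loop
of the second kind at $q$. This is a piece.
\end{itemize}
Finally, we put a loop of the first kind at every marked vertex of $F$.

The graph $F$ has $\OO(n/L^{13})$ vertices, and it contains every
irregular arrow with tail in $R$. All its arrows have tails in $R$ and
heads different from $p$.

Every component of $F$ has positive excess. Otherwise it would be a
square $(x;a,b)$ without auxiliary loops, so that $xa\in R$ is unmarked.
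For a third letter $c$ we then have $xac\ne p$. The triple $(x,a,c)$ puts
the arrow $(xa,c)$ into the same component, a contradiction.

Give arrows the weight $1/m$, loops of the first kind the weight
$\Gamma-1$, and loops of the second kind the weight $1/n$. By
Lemma~\ref{lem:cluster}, the non-empty graphs $F$ have total weight at
most $e^{o(1)}-1=o(1)$. As in \eqref{eq:gamma}, if $q$, the sets $S_x$
and a graph $F$ with $f$ arrows are given, then there are at most
$m^{dN-f}\prod_x\gamma(S_x)$ tuples. We sum this over the $S_x$ and over
$F$.

If $q=p$, the tuples with $F\ne\emptyset$ number $o(m^{dN}\Gamma^N)$. If
$q\ne p$, then every marked point $x$ lies in $F$, as one sees by taking
$b\in S_x$ and $a\notin S_x$. Allowing a factor $n$ for the choice of
$q$, and another for the weight of the loop at $q$, we obtain
$\OO(n^2m^{dN})$ tuples. This is also $o(m^{dN}\Gamma^N)$, because
$\Gamma^N\ge n^{3-o(1)}$ by \eqref{eq:Gamma}.

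Thus almost all commuting tuples are counted by \eqref{eq:main}, and so
satisfy $xab=p$ for all $x$ and all $a\ne b$. Summing over $p$ and $Z$,
and using \eqref{eq:Gamma} and Lemma~\ref{lem:gauss}, we get
$$c_d(n)\sim\sum_m n\binom{n-1}m m^{dN}\Gamma^N
\sim\frac{nE_d}{L}\sum_m\binom nm m^{d(n-m)}
\sim\frac{nE_d\,G_d^n}{\sqrt d\,L^{3/2}},$$
where both sums are over $|m-m_d|\le n/L^4$. This is \eqref{eq:c3} and
\eqref{eq:cd}.

It remains to consider the maps $X_a^2$. They are all constant with value
$p$ exactly when $q=p$ and every arrow from $R$ ends in $Z\cup\{p\}$. For
given $p$ and $Z$, the number of such tuples is
$((m+1)^d-1)^N\sim m^{dN}e^{d\rho}$. By \eqref{eq:Gamma}, this is a
proportion $(1+o(1))/E_d$ of \eqref{eq:main}. The proportion tends to $0$
for $d=3$ and to $1$ for $d\ge4$.
\end{proof}

\end{document}
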